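\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\DynFO}{\textsf{\upshape DynFO}\xspace}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\Conn}{\textup{\textsc{conn}}\xspace}
\newcommand{\SameSig}{\textup{\textsc{same-sig}}\xspace}
\newcommand{\PieceIso}{\textup{\textsc{piece-iso}}\xspace}
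\newcommand{\Twins}{\textup{\textsc{\#twins}}\xspace}

\title{Dynamic Planar Graph Isomorphism\\ without Component Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Khan, Tschirbs, Vortmeier and Zeume proved that isomorphism of two planar graphs, along with a witness, can be maintained in \DynFO under edge insertions and deletions. We give a short proof of this theorem. Our dynamic program keeps neither a decomposition nor an embedding of the graphs. It stores isomorphisms between connected subgraphs with at most four neighbours, and one update rule serves all changes. The same rule places isomorphism of graphs of bounded treewidth into \DynFO.
\end{abstract}

\section{Introduction}\label{section:intro}

In the \emph{graph isomorphism problem}, one has to decide whether two graphs are equal up to a renaming of their vertices. Quasipolynomial time suffices for arbitrary graphs~\cite{Babai16}, while planar graphs admit algorithms that run in linear time~\cite{HopcroftW74} or in logarithmic space~\cite{DattaLNTW22}.

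When the graphs change one edge at a time, one may hope to update the answer in constant parallel time. Patnaik and Immerman~\cite{PatnaikI97} captured such updates by the class \DynFO, in which the answer and some auxiliary relations are redefined by first-order formulas after every change. Etessami~\cite{Etessami98} placed tree isomorphism in this class. Mehta~\cite{Mehta14} treated planar graphs that remain $3$-connected, allowing polynomial-time initialization. Recently, Datta, Khan, Tschirbs, Vortmeier and Zeume~\cite{DattaKTVZ26} settled the case of all planar graphs.

\begin{theorem*}[Main theorem, \cite{DattaKTVZ26}]
Isomorphism of two changing planar graphs can be maintained in \DynFO, together with an isomorphism whenever one exists.
\end{theorem*}

Equivalently, the updates can be carried out by uniform $\AC^0$-circuits on polynomially many auxiliary bits~\cite{BarringtonIS90}.

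The proof in~\cite{DattaKTVZ26}, the only one we know of, maintains the biconnected and triconnected component trees and has a separate isomorphism program for each level of connectivity. One edge can collapse or create a long path in these trees. Each level therefore distinguishes several types of changes, and is supported by further data: distances in the trees, the dynamic planar embeddings of~\cite{DattaKM23}, inverses of Tutte matrices for all paths that might collapse, periodic recomputation of these inverses~\cite{DMSVZ19}, and colours that encode isomorphism types.

In this work we prove the full theorem with none of these. We store isomorphisms between \emph{all} connected subgraphs with at most four neighbours. A decomposition appears only in the correctness proof, so it does not have to be canonical and we never ask how it reacts to a change. Apart from textbook facts, we rely on the maintainability of undirected connectivity~\cite{PatnaikI97} and of singularity of a matrix~\cite{DKMSZ18}; the short proof of the latter is included. The price is that our auxiliary relations have large arity. As a by-product we obtain the analogous theorem for graphs of bounded treewidth, which was left open in~\cite{DattaKTVZ26}.

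Several ingredients have earlier sources. Subgraphs with few neighbours generalize the contexts used for dynamic tree isomorphism, and we count and rank isomorphic siblings as in that line of work~\cite{Etessami98,DattaK0TVZ24,DattaKTVZ26}. Kiefer, Ponomarenko and Schweitzer~\cite{KieferPS19} told vertices apart by their positions in Tutte's spring embedding~\cite{Tutte63}, and the idea of comparing such positions dynamically is from~\cite{DattaKTVZ26}. Kiefer and Neuen~\cite[Section~5.3]{KieferN22} noted that the equilibrium of a whole planar graph embeds the triconnected component containing the pinned vertices; see also~\cite{GarciaMRV26} for hitting probabilities as coordinates. Lemma~\ref{lem:separate} is a variant of their observation, which we prove by the $K_{3,3}$ argument of van der Holst~\cite{Holst95}. Lemma~\ref{lem:decomposition} is a form of Tutte's decomposition~\cite{Tutte66}, and Lemma~\ref{lem:marking} is the marking argument behind protrusion decompositions~\cite{BodlaenderFLPST16,KimLPRRSS12}.

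\paragraph{Outline.}
Section~\ref{section:preliminaries} fixes the setting and Section~\ref{section:overview} describes the idea. The proof then has three stages: a structural property of planar graphs (Section~\ref{section:cores}), a maintainable way of identifying vertices (Section~\ref{section:signatures}), and the update rule (Section~\ref{section:pieces}). Section~\ref{section:finally} derives the main theorem and its analogue for bounded treewidth.

\section{Preliminaries and Notations}\label{section:preliminaries}

\paragraph{Basic graph notions.}
Graphs are finite, simple and undirected. Connected components are identified with their vertex sets, and tuples are treated as sets where convenient. The \emph{neighbours} of a vertex set $C$ are the vertices outside $C$ with an edge into $C$; they form the set $N(C)$. We use that a planar graph has no $K_{3,3}$ minor, and that the union of two planar graphs is planar if they intersect in a complete graph on at most two vertices (see~\cite{Diestel12}).

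A \emph{tree decomposition} of a graph $H$ is a tree whose nodes carry subsets of $V(H)$, called \emph{bags}, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. It has \emph{adhesion} at most $d$ if adjacent bags share at most $d$ vertices. A graph has \emph{treewidth} at most $k$ if it has a tree decomposition with bags of size at most $k+1$.

\paragraph{Dynamic complexity.}
We use the model of~\cite{DattaKTVZ26}. The domain is $\{1,\dots,n\}$, where we may assume $n\ge2$. The input consists of two vertex-disjoint graphs $G_1$ and $G_2$, given by two unary relations and an edge relation, all initially empty. We write $G$ for the union of $G_1$ and $G_2$. A \emph{change} inserts or deletes an edge or an isolated vertex in one of the two graphs. A dynamic program has auxiliary relations with first-order definable initial values. After each change it redefines them by first-order formulas, which may refer to the change, the input and the old auxiliary relations. Relations that can be kept correct in this way are \emph{maintainable in \DynFO}.

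All formulas may use $\le$, $+$ and $\times$, and \emph{definable} means definable by such a formula. Numbers of polynomial magnitude are encoded by tuples, and arithmetic on them is definable. One update can perform constantly many definable steps in sequence, and a program can run one copy of another program for each tuple of a fixed length.

Connectivity in undirected graphs can be maintained in \DynFO~\cite{PatnaikI97}. By running a copy of this program on $G-\bar z$ for every tuple $\bar z$ of length at most six, we maintain the relation \Conn of all $(\bar z,x,y)$ such that $x$ and $y$ are connected in $G-\bar z$.

\section{Proof Overview}\label{section:overview}

Our program stores one isomorphism for every pair of isomorphic pieces.

\begin{definition}[Pieces]\label{def:piece}
A \emph{piece} of $G$ is a pair $P=(\bar a,C)$ such that $G[C]$ is non-empty and connected, $|N(C)|\le4$, and $\bar a$ lists $N(C)$ in some order without repetition. We call $\bar a$ the \emph{boundary} and $C$ the \emph{interior} of $P$. The graph $\graph(P)$ consists of the vertices $C\cup\bar a$ and all edges of $G$ with an endpoint in $C$. An \emph{isomorphism} from $P$ to $P^*=(\bar a^*,C^*)$ is an isomorphism from $\graph(P)$ to $\graph(P^*)$ that maps the tuple $\bar a$ to the tuple $\bar a^*$.
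\end{definition}

The interior $C$ is a component of $G-\bar a$. Hence distinct pieces with the same boundary have disjoint interiors. We represent a piece by $(\bar a,\min C)$, with separate relations for the different lengths of $\bar a$. Pieces and their graphs are then definable from \Conn.

Suppose that the edge $uv$ has just changed and that there is now an isomorphism $\pi$ from $P$ to~$P^*$. We find some isomorphism from $P$ to $P^*$ in three steps.

\paragraph{(1) Cutting out a core.}
There is a set $X$, the \emph{core}, that contains the boundary of $P$ and all vertices of $P$ that are equal or mapped to $u$ or $v$, and whose removal splits $P$ into pieces again. The core may be large, but it is determined by constantly many vertices. A formula can guess these vertices and their images under~$\pi$.

\paragraph{(2) Mapping the core.}
We pin the guessed vertices and solve a linear system similar to Tutte's. The solution singles out each vertex of the core, so comparing solutions reveals $\pi$ on~$X$. The system is set up for the whole graph $G$, and thus a change alters only constantly many coefficients.

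\paragraph{(3) Mapping the rest.}
The pieces left after removing $X$ and $\pi(X)$ were not touched by the change, so isomorphisms between them are already stored. We pair them up by counting. Finally, we test whether the assembled map is an isomorphism, which makes wrong guesses harmless.

\section{Cores of Planar Graphs}\label{section:cores}

We first explain how a few vertices determine a core.

\begin{definition}[Facial sets and closures]
Let $\tau$ be a set of one, two or three vertices of a graph $H$. It is \emph{facial} if adding a new vertex with neighbourhood $\tau$ to $H$ gives a planar graph. A \emph{fan} from $x\notin\tau$ to $\tau$ consists of three paths from $x$ to $\tau$, any two of which share only~$x$. The \emph{closure} $\cl_H(\tau)$ consists of $\tau$ and all vertices that have a fan to $\tau$.
\end{definition}

In a planar graph, every singleton is facial and is its own closure. The fan version of Menger's theorem~\cite[Section~3.3]{Diestel12} gives a second description of closures.

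\begin{fact}\label{fact:menger}
A vertex $x$ is in $\cl_H(\tau)$ if and only if, for every set $Z$ of at most two vertices other than $x$, the component of $x$ in $H-Z$ meets $\tau$.
\end{fact}

The goal of this section is the following statement. What matters is that the bound of four does not depend on $S$.

\begin{proposition}\label{prop:core}
Let $H$ be a planar graph and $\emptyset\ne S\subseteq V(H)$. There are at most $2|S|$ facial sets such that the union $X$ of their closures contains $S$ and every component of $H-X$ has at most four neighbours.
\end{proposition}

It follows by applying the second of the next two lemmas to the decomposition provided by the first.

\begin{lemma}\label{lem:decomposition}
Every non-empty planar graph $H$ has a tree decomposition of adhesion at most two in which each bag is the closure of a facial set.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If $H$ has at most three vertices, then $V(H)$ is facial. If $H$ is $3$-connected, then three vertices of a face form a facial set, whose closure is $V(H)$ by Fact~\ref{fact:menger}. In both cases one bag suffices.

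Otherwise, let $Z$ be a smallest set such that $H-Z$ is disconnected, so $|Z|\le2$. Write $V(H)=V_1\cup V_2$ with $V_1\cap V_2=Z$, such that $V_1\setminus Z$ and $V_2\setminus Z$ are non-empty and no edge joins them. Let $H_i$ be $H[V_i]$, with an edge $e$ between the vertices of $Z$ added if $|Z|=2$. In that case, by minimality, every component of $H-Z$ is adjacent to both vertices of $Z$, so these are joined by a path through $V_1\setminus Z$ and by a path through $V_2\setminus Z$. Thus $H_1$ and $H_2$ are minors of $H$, and therefore planar. Take their decompositions given by induction. Each has a bag containing the clique $Z$, and joining these two bags gives a tree decomposition of $H$ of adhesion at most two.

By symmetry, it remains to show that a facial set $\tau$ of $H_1$ is facial in $H$ and has the same closure in both graphs. The graph $H_1$ with a new vertex attached to $\tau$ is planar and meets $H_2$ in the clique $Z$. Their union is planar, so $\tau$ is facial in $H$. A fan to $\tau$ in $H_1$ uses $e$ at most once, and becomes a fan in $H$ when $e$ is replaced by a path through $V_2\setminus Z$. Conversely, a fan to $\tau$ in $H$ starts in $V_1$, as otherwise its paths would meet $Z$ in three distinct vertices. If one of its paths leaves $V_1$, it does so between the two vertices of $Z$, and replacing this detour by $e$ gives a fan in~$H_1$.
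\end{proof}

\begin{lemma}\label{lem:marking}
Consider a tree decomposition of a graph $H$ of adhesion at most $d$, and let $\emptyset\ne S\subseteq V(H)$. There is a union $X\supseteq S$ of at most $2|S|$ bags such that every component of $H-X$ has at most $2d$ neighbours.
\end{lemma}
\begin{proof}
Root the tree and mark, for each $s\in S$, one node whose bag contains $s$. Then also mark every node that has two children with marked nodes in their subtrees. This adds fewer than $|S|$ nodes and makes the marked set closed under lowest common ancestors. Let $X$ be the union of the marked bags.

Let $K$ be a component of the forest of unmarked nodes. At most one tree edge leaves $K$ upwards. At most one leaves it downwards, since two marked nodes with parents in $K$ would have their lowest common ancestor in $K$.

For a component $D$ of $H-X$, the nodes whose bags meet $D$ are unmarked and form a subtree, so they lie in one such $K$. A neighbour of $D$ occurs in a bag of $K$ and in a marked bag. It therefore occurs in both bags of one of the at most two tree edges leaving $K$.
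\end{proof}

\section{Maintaining Vertex Signatures}\label{section:signatures}

We now assign signatures to vertices, show that they determine an isomorphism on a core, and show that they can be compared in \DynFO.

For a graph $H$, let $\mat M$ be the sum of its Laplacian and the identity matrix. That is, for $f\colon V(H)\to\mathbb Q$,
\[
(\mat Mf)(w)=f(w)+\sum_{z\in N(w)}\bigl(f(w)-f(z)\bigr).
\]
For a tuple $\bar t=(t_1,\dots,t_m)$ of \emph{pinned} vertices, possibly with repetitions, obtain $\mat M_{\bar t}$ from $\mat M$ by replacing the row of each $t_i$ by the corresponding row of the identity matrix. Both matrices are strictly diagonally dominant and hence invertible. Writing $\mat e_t$ for the unit vector of $t$, we let $h_t=\mat M_{\bar t}^{-1}\mat e_t$ for $t\in\bar t$. So $h_t$ is the unique function with
\begin{equation}\label{eq:potential}
h_t(t)=1,\qquad h_t(w)=0\ \text{ for } w\in\bar t\setminus\{t\},\qquad (\mat Mh_t)(w)=0\ \text{ for } w\notin\bar t.
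\end{equation}
The \emph{signature} of a vertex $x$ is $\sig_H(\bar t,x)=(h_{t_1}(x),\dots,h_{t_m}(x))$.

\subsection{Signatures determine isomorphisms on closures}

\begin{proposition}\label{prop:align}
Let $\pi$ be an isomorphism between pieces $P=(\bar a,C)$ and $P^*$ of $G$. Let $\bar t$ be a tuple of vertices of $H=\graph(P)$ that contains $\bar a$ and a facial set $\tau$ of $H$, and let $x\in\cl_H(\tau)$. Then $\pi(x)$ is the unique vertex $x^*$ of $\graph(P^*)$ with $\sig_G(\bar t,x)=\sig_G(\pi(\bar t),x^*)$.
\end{proposition}

The proof rests on the following lemma, which needs no connectivity assumption.

\begin{lemma}\label{lem:separate}
Let $\bar t$ contain a facial set $\tau$ of a graph $H$, and let $x\in\cl_H(\tau)$. Then $\sig_H(\bar t,x)\ne\sig_H(\bar t,y)$ for every vertex $y\ne x$.
\end{lemma}
\begin{proof}
Assume that the signatures are equal, and let $f=\mat M^{-1}(\mat e_x-\mat e_y)$.

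We first show that $f$ vanishes on $\tau$. Let $s\in\tau$ and $g=\mat M^{-1}\mat e_s$. As $\mat Mg$ is zero outside $\bar t$, we have $\mat M_{\bar t}\,g=\sum_{t\in\bar t}g(t)\mat e_t$, that is, $g=\sum_{t\in\bar t}g(t)h_t$. Hence $g(x)=g(y)$. Since $\mat M$ is symmetric, $f(s)=g(x)-g(y)=0$.

Next, let $V^+$ and $V^-$ be the sets on which $f$ is positive and negative, respectively. Every column of $\mat M$ sums to one, so $\sum_wf(w)=\sum_w(\mat Mf)(w)=0$. As $f\ne0$, both sets are non-empty. If $w$ maximizes $f$ on a component of $H[V^+]$, then $(\mat Mf)(w)\ge f(w)>0$, and so $w=x$. Thus $H[V^+]$ is connected and contains $x$. Likewise, $H[V^-]$ is connected and contains $y$. A vertex $w$ with $f(w)=0$ is therefore neither $x$ nor $y$, and satisfies $\sum_{z\in N(w)}f(z)=0$. If it is adjacent to one of $V^+$ and $V^-$, it is adjacent to both.

Since $f(x)>0$, we have $x\notin\tau$, so there is a fan from $x$ to $\tau$. Follow each of its paths from $\tau$ towards $x$, and stop just before the first vertex at which $f$ is non-zero. This gives three disjoint paths on which $f$ vanishes. Each of them is adjacent to $V^+$, to $V^-$, and to a new vertex with neighbourhood $\tau$. We have found a $K_{3,3}$ minor, although $\tau$ is facial.
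\end{proof}

\begin{proofof}{Proposition~\ref{prop:align}}
Every vertex of $H$ outside $\bar t$ lies in $C$, and so has the same neighbours in $H$ as in $G$. The solution of \eqref{eq:potential} for $G$ therefore restricts to the solution for $H$, and $\sig_G(\bar t,y)=\sig_H(\bar t,y)$ for all $y\in V(H)$. The same holds for $H^*=\graph(P^*)$ and $\pi(\bar t)$. As $\pi$ is an isomorphism,
\[
\sig_G(\pi(\bar t),\pi(y))=\sig_{H^*}(\pi(\bar t),\pi(y))=\sig_H(\bar t,y).
\]
By Lemma~\ref{lem:separate}, this equals $\sig_H(\bar t,x)=\sig_G(\bar t,x)$ exactly if $y=x$.
\end{proofof}

\subsection{Comparing signatures}\label{section:compare}

Our program never computes a signature. It only tests signatures for equality.

\begin{proposition}\label{prop:samesig}
For every fixed $m$, the relation \SameSig of all $(\bar t,x,\bar t^*,x^*)$ with $m$-tuples $\bar t,\bar t^*$ and $\sig_G(\bar t,x)=\sig_G(\bar t^*,x^*)$ can be maintained in \DynFO.
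\end{proposition}

We use the following form of the result of~\cite{DKMSZ18} on matrix rank. Its proof is recalled in Appendix~\ref{section:appendix}.

\begin{lemma}[\cite{DKMSZ18}]\label{lem:singular}
Let $\mat A$ be a square integer matrix of order $2n+1$ that is initially the identity. It is changed by adding $1$ or $-1$ to single entries, whose absolute values remain at most $n$. Whether $\mat A$ is singular can be maintained in \DynFO.
\end{lemma}

\begin{proofof}{Proposition~\ref{prop:samesig}}
We regard unused domain elements as isolated vertices of $G$, which affects no signature. For all $\bar t,x,\bar t^*,x^*$ and $i\le m$ consider
\[
\mat A=\begin{pmatrix}
\mat M_{\bar t}&\mat 0&\mat e_{t_i}\\
\mat 0&\mat M_{\bar t^*}&\mat e_{t^*_i}\\
-\mat e_x^{\mathsf T}&\mat e_{x^*}^{\mathsf T}&0
\end{pmatrix}.
\]
By the Schur complement formula,
\[
\det\mat A=\det\mat M_{\bar t}\cdot\det\mat M_{\bar t^*}\cdot
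\bigl(\mat e_x^{\mathsf T}\mat M_{\bar t}^{-1}\mat e_{t_i}-\mat e_{x^*}^{\mathsf T}\mat M_{\bar t^*}^{-1}\mat e_{t^*_i}\bigr).
\]
So $\mat A$ is singular exactly if the two signatures agree in position $i$. We run one copy of the program from Lemma~\ref{lem:singular} for each of these matrices. For the edgeless graph, $\mat A$ arises from the identity by five entry changes, which the initialization performs. An edge change causes at most eight entry changes.
\end{proofof}

\section{Maintaining Isomorphisms between Pieces}\label{section:pieces}

Two pieces are \emph{twins} if they are isomorphic, have the same boundary tuple and lie in the same input graph. In particular, each piece is its own twin. The \emph{counting function} of a family of pieces with a common boundary maps $z\in\{1,\dots,n\}$ to the number of members whose interior $D$ satisfies $\min D\le z$. The \emph{rank} of a member with interior $D$ is the value of this function at $\min D$.

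Besides \Conn, and \SameSig for $m=66$, our program has two relations:
\begin{itemize}
\item \PieceIso contains tuples $(P,x,P^*,x^*)$. If the pieces $P$ and $P^*$ are isomorphic, the pairs $(x,x^*)$ stored for them form an isomorphism from $P$ to $P^*$. Otherwise no pair is stored.
\item \Twins contains, for every piece, the counting function of the family of its twins.
\end{itemize}

\begin{proposition}\label{prop:pieces}
As long as $G$ is planar, the relations \PieceIso and \Twins can be maintained in \DynFO.
\end{proposition}

All counting is done with the following observation, which holds because a formula can count up to a constant, add and subtract.

\begin{fact}\label{fact:count}
If two definable families of pieces with a common boundary differ in at most a constant number of members, then the counting function of one is definable from that of the other.
\end{fact}

Fix a change. Let $u,v$ be the endpoints of the changed edge, or let $u=v$ be the changed isolated vertex. We update \Conn and \SameSig first, and from now on $G$ is the graph after the change.

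Call a piece \emph{clean} if its interior contains neither $u$ nor $v$. The clean pieces and their graphs are the same before and after the change. So the old relation \PieceIso is still correct for pairs of clean pieces. Before as well as after the change, at most two pieces with a given boundary are not clean. By Fact~\ref{fact:count} and the old relation \Twins,
\begin{equation}\label{eq:clean}
\text{the counting function of the clean twins of a clean piece is definable.}
\end{equation}

Now consider any two pieces $P=(\bar a,C)$ and $P^*=(\bar a^*,C^*)$ of $G$, with graphs $H$ and $H^*$. They may overlap, and both may be affected by the change. A \emph{guess} is a pair $(\bar t,\bar t^*)$ of $66$-tuples of vertices of $H$ and $H^*$, respectively. We read these tuples as lists of triples $\tau_1,\dots,\tau_{22}$ and $\tau^*_1,\dots,\tau^*_{22}$, and define the cores
\[
X=\bigcup_{j}\cl_H(\tau_j)\qquad\text{and}\qquad X^*=\bigcup_{j}\cl_{H^*}(\tau^*_j).
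\]
The guess is \emph{good} if
\begin{enumerate}[(a)]
\item some isomorphism $\pi$ from $P$ to $P^*$ maps $\bar t$ to $\bar t^*$,
\item all $\tau_j$ are facial in $H$,
\item $\bar t$ contains $\bar a$, the core $X$ meets $C$, and every component of $H-X$ has at most four neighbours, and
\item neither $C\setminus X$ nor $C^*\setminus X^*$ contains $u$ or $v$.
\end{enumerate}
Condition (a) implies $X^*=\pi(X)$. Hence for a good guess, (b) and (c) hold for $P^*$ as well.

\begin{claim}\label{clm:exists}
If $P$ and $P^*$ are isomorphic, there is a good guess.
\end{claim}
\begin{proof}
Let $\pi$ be an isomorphism, and apply Proposition~\ref{prop:core} to $H$ and
\[
S=\bar a\cup\{\min C\}\cup(\{u,v\}\cap C)\cup\pi^{-1}(\{u,v\}\cap C^*).
\]
As $|S|\le9$, this yields at most $18$ facial sets. Add the at most four singletons $\{a\}$ with $a\in\bar a$, which does not enlarge the union of the closures. List all these sets in $\bar t$, repeating vertices and sets as necessary, and let $\bar t^*=\pi(\bar t)$. Conditions (a)--(c) hold by construction, and (d) holds because $S\subseteq X$ and $\pi(S)\subseteq X^*$.
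\end{proof}

A \emph{part} of $P$ is a piece $(\bar b,D)$ of $G$ with $\bar b\subseteq X$ and $D\subseteq C\setminus X$. Parts of $P^*$ are defined likewise. For a good guess, the interiors of the parts of $P$ are exactly the components of $H-X$. This follows from (c), as vertices of $C$ have the same neighbours in $H$ and in $G$. The same is true for $P^*$, and by (d) all parts are clean.

\begin{claim}\label{clm:twins}
For a good guess, all but at most $66$ twins of a part of $P$ are parts of $P$. The same holds for $P^*$.
\end{claim}
\begin{proof}
Let $(\bar b,D)$ be a part of $P$. If $|\bar b|\ge3$, it has at most two twins, since three would give a $K_{3,3}$ minor in $G$. So let $|\bar b|\le2$. Twins have disjoint interiors, so it suffices to show that every twin $(\bar b,D')$ with $D'\cap\bar t=\emptyset$ is a part.

As $X$ meets $C$, the set $D$ is a proper subset of the connected set $C$. Hence $\bar b$ contains a vertex of $C$. The connected set $D'$ is adjacent to this vertex and avoids $\bar a$, so $D'\subseteq C$. Thus $D'$ is a component of $H-\bar b$ that meets no $\tau_j$. By Fact~\ref{fact:menger}, it is disjoint from $X$.
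\end{proof}

\begin{claim}\label{clm:assemble}
There is a formula that defines, from $P$, $P^*$ and a guess, a binary relation $\psi$ that is an isomorphism from $P$ to $P^*$ whenever the guess is good.
\end{claim}
\begin{proof}
Nothing is required for other guesses, so let the guess be good and let $\pi$ be as in (a).

\emph{Defining the cores.} By Fact~\ref{fact:menger}, it suffices to define connectivity in $H-Z$ for $|Z|\le2$, and likewise for $H^*$. Call two vertices of $H-Z$ \emph{linked} if they are equal or both lie in $D\cup N(D)$ for a component $D\subseteq C$ of $G-(\bar a\cup Z)$. This is definable from \Conn, and linked vertices are connected in $H-Z$. Conversely, the vertices of $\bar a$ cut any path of $H-Z$ into at most five subpaths, each with linked ends. So connectivity in $H-Z$ is the five-fold composition of a definable relation. Consequently $X$, $X^*$ and the parts are definable.

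\emph{Mapping the core.} Let $\varphi$ consist of the pairs $(x,x^*)\in X\times V(H^*)$ such that $(\bar t,x,\bar t^*,x^*)$ is in \SameSig. By Proposition~\ref{prop:align}, $\varphi$ is the restriction of $\pi$ to $X$.

\emph{Mapping the parts.} Let $D$ be a component of $H-X$, let $\bar b$ list its neighbours in increasing order, and let $Q=(\bar b,D)$. Consider the families
\begin{align*}
\mathcal F&=\{\text{parts of $P$ that have boundary $\bar b$ and are isomorphic to $Q$}\},\\
\mathcal F^*&=\{\text{parts of $P^*$ that have boundary $\varphi(\bar b)$ and are isomorphic to $Q$}\}.
\end{align*}
They have the same size, since $\pi$ maps one onto the other. They are definable from the old relation \PieceIso, since parts are clean. By Claim~\ref{clm:twins}, each of them consists of all but at most $66$ of the clean twins of any of its members. So their counting functions are definable, by \eqref{eq:clean} and Fact~\ref{fact:count}. We can thus define the member $Q^*=(\varphi(\bar b),D^*)$ of $\mathcal F^*$ whose rank equals the rank of $Q$ in $\mathcal F$. Let $\psi_D$ be the isomorphism from $Q$ to $Q^*$ stored in the old relation \PieceIso. It agrees with $\varphi$ on $\bar b$. We let $\psi$ be the union of $\varphi$ and all $\psi_D$.

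\emph{Correctness.} The map $D\mapsto\pi(D)$ is a bijection from the components of $H-X$ to those of $H^*-X^*$. So is $D\mapsto D^*$, which differs from it only by a permutation of each family $\mathcal F^*$. Hence $\psi$ is a bijection from $V(H)$ to $V(H^*)$. It agrees with $\pi$ on $X$, so it maps $\bar a$ to $\bar a^*$ and the edges of $H[X]$ onto those of $H^*[X^*]$. Every other edge of $H$ has an endpoint in some component $D$, and $\psi_D$ maps the edges with an endpoint in $D$ onto those with an endpoint in $D^*$. Thus $\psi$ is an isomorphism from $P$ to $P^*$.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:pieces}}
Initially there are no pieces and both relations are empty.

After a change, we treat all pairs $P,P^*$ of pieces in parallel. A formula can test whether the relation $\psi$ of Claim~\ref{clm:assemble} is an isomorphism from $P$ to $P^*$. We store $\psi$ for the lexicographically least guess that passes this test, and nothing if no guess passes. Whatever is stored is an isomorphism. If $P$ and $P^*$ are isomorphic, some guess passes by Claims~\ref{clm:exists} and~\ref{clm:assemble}. So \PieceIso is updated correctly.

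The family of twins of any piece $P$ is now definable, and at most two of its members are not clean. If $P$ has a clean twin $Q$, this family differs in at most two members from the family of clean twins of $Q$. Otherwise it differs in at most two members from the empty family. In both cases its counting function is definable, by \eqref{eq:clean} and Fact~\ref{fact:count}. This updates \Twins.
\end{proofof}

\section{Maintaining Isomorphism of Planar Graphs}\label{section:finally}

It remains to pair up connected components, which we do by rank as in~\cite{DattaKTVZ26}.

\begin{theorem}[Main theorem, rephrased]\label{thm:final}
Let $G_1$ and $G_2$ be subject to insertions and deletions of edges and isolated vertices that keep them planar. One can maintain in \DynFO whether $G_1$ and $G_2$ are isomorphic, as well as a binary relation that is an isomorphism from $G_1$ to $G_2$ whenever they are.
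\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:pieces}. The components of $G_1$ and $G_2$ are the pieces with empty boundary. Call a component of $G_1$ and a component of $G_2$ \emph{partners} if they are isomorphic and have the same rank among their respective twins. This is definable from \PieceIso and \Twins, and each component has at most one partner. The two graphs are isomorphic exactly if they have equally many components of each isomorphism type, that is, if every component of either graph has a partner. In that case the union of the stored isomorphisms from the components of $G_1$ to their partners is an isomorphism from $G_1$ to $G_2$.
\end{proof}

For bounded treewidth the cores have constant size, and signatures are not needed.

\begin{theorem}\label{thm:treewidth}
For every fixed $k$, Theorem~\ref{thm:final} also holds for graphs that are promised to have treewidth at most $k$ instead of being planar.
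\end{theorem}
\begin{proof}
Let $d=2k+2$ and $m=2(d+5)(k+1)$. Allow $d$ neighbours instead of four in Definition~\ref{def:piece} and in condition (c), and maintain \Conn for up to $d$ deleted vertices. A guess now consists of two $m$-tuples whose sets of entries are the cores $X$ and $X^*$ themselves. Condition (b) is dropped.

In Claim~\ref{clm:exists} we have $|S|\le d+5$. Lemma~\ref{lem:marking}, applied to any tree decomposition of $H$ with bags of size at most $k+1$, gives a suitable core with at most $m$ vertices. Claim~\ref{clm:twins} holds with $m$ in place of $66$: a twin whose interior avoids $\bar t=X$ has its interior in $C$ by the same argument, and so is a part. In Claim~\ref{clm:assemble} the cores are given, and $\varphi$ maps $t_i$ to $t_i^*$. The remaining steps do not use planarity.
\end{proof}

\section{Conclusion}\label{section:conclusion}

Isomorphisms between subgraphs with a small boundary suffice to update one another, provided that a core around the change can be mapped directly. For bounded treewidth the core is guessed outright, and for planar graphs it is mapped by comparing solutions of linear systems. It is natural to ask whether suitable cores exist for graphs of bounded genus, or for all classes with an excluded minor. The isomorphisms we store may depend on the order of the changes, and our argument does not answer the question from~\cite{DattaKTVZ26} whether a canonical form of a planar graph can be maintained.

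\appendix

\section{Additional Details for Section~\ref{section:compare}}\label{section:appendix}

The following argument is that of Datta, Kulkarni, Mukherjee, Schwentick and Zeume~\cite{DKMSZ18}, who adapted an algorithm of Frandsen and Frandsen~\cite{FrandsenF09}.

\begin{proofof}{Lemma~\ref{lem:singular}}
We have $|\det\mat A|\le(2n+1)!\,n^{2n+1}$. By Chebyshev's estimate, the product of the primes up to $y$ is $2^{\Omega(y)}$. So for a suitable constant $c$, the matrix $\mat A$ is singular exactly if it is singular modulo every prime $p\le n^c$. We treat these primes in parallel.

Over $\mathbb Z_p$, we maintain an invertible matrix $\mat B$ and the product $\mat W=\mat A\mat B$. The invariant is that every non-zero column of $\mat W$ has a \emph{private row}, that is, a row whose only non-zero entry lies in this column. Initially both matrices are the identity. By the invariant, the non-zero columns of $\mat W$ are linearly independent. So $\mat A$ is singular modulo $p$ exactly if $\mat W$ has a zero column.

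To \emph{pivot} on an entry $W_{ik}\ne0$ means to subtract $W_{i\ell}/W_{ik}$ times column $k$ from column $\ell$, for all $\ell\ne k$, in both $\mat W$ and $\mat B$. This is definable, keeps $\mat B$ invertible and preserves $\mat W=\mat A\mat B$. It makes row $i$ private for column $k$. Zero columns of $\mat W$ stay zero, and private rows of other columns are unchanged because column $k$ is zero in them.

When $\delta\in\{1,-1\}$ is added to $A_{ij}$, we add $\delta$ times row $j$ of $\mat B$ to row $i$ of $\mat W$. The invariant can now fail only for formerly zero columns, and for the at most one column $k$ for which row $i$ was private. If some formerly zero columns have become non-zero, they are all multiples of $\mat e_i$. We pivot on the non-zero entry of the first of them, which makes the others zero again. Afterwards, if column $k$ exists and is non-zero, we pivot on its first non-zero entry. This restores the invariant.
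\end{proofof}

\end{document}
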